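\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\CPbar}{\overline{\mathbb{C}P}{}^2}
\newcommand{\sxs}{S^2\!\times\! S^2}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\title[A parity proof that one stabilization is not enough]{A parity proof that one stabilization \\ is not enough for knotted spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
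We give a short proof of the theorem of Hayden, Kang, and Mukherjee that exotically knotted 2-spheres in a 4-manifold with boundary can survive one external or internal stabilization. The proof does not use Kang's theorem on corks, and it never computes the conjugation involution on Floer homology. Its only Floer calculation is a parity count in a $7\times7$ table.
\end{abstract}

\maketitle

\section{Introduction}

Two smooth surfaces in a 4-manifold $X$ are \emph{exotically knotted} if they are topologically isotopic but not smoothly isotopic. There are two standard ways to try to erase the difference. An \emph{external stabilization} sums $X$ with $\sxs$ away from the surfaces, and an \emph{internal stabilization} sums each surface with an unknotted torus $T^2\subset S^4$. When the complements are simply connected, sufficiently many stabilizations of either kind succeed \cite{Per,Qui,BS}. If the surfaces are also closed, connected, and not characteristic, a single external stabilization succeeds \cite{AKMRS}.

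One stabilization is now known to fall short for diffeomorphisms \cite{Lin}, for surfaces with boundary \cite{LM}, and for contractible 4-manifolds \cite{Kang,GK}. Hayden, Kang, and Mukherjee \cite{HKM} showed that it also falls short for closed surfaces. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}\label{main}
There exist compact, simply connected, smooth 4-manifolds with boundary containing pairs of exotically knotted 2-spheres that are still exotically knotted after one stabilization, whether external or internal. The spheres are characteristic and have simply connected complements.
\end{theorem}

The proof in \cite{HKM} is a short deduction from Kang's theorem that a cork can survive one stabilization \cite{Kang}. The difficulty lies in that theorem, whose proof follows the conjugation involution $\iota$ through a satellite construction by means of involutive bordered Floer homology. We replace all of this with the observation that $\ker(1+\iota)\neq\im(1+\iota)$ for \emph{every} involution $\iota$ of an odd-dimensional vector space over $\mathbb Z/2$.

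To make use of it, we take a cobordism $C$ between two surgeries on a knot. After one sum with $\CP^2$, two boundary components of $C\cs C$ can be exchanged by a diffeomorphism $f$ acting trivially on $H_2$. Our spheres are $\CP^1$ and $f(\CP^1)$. If they became isotopic after one stabilization, a certain isomorphism of vector spaces of dimension at least three would have rank at most one. The inputs are general theorems of 4-manifold topology and Heegaard Floer theory. We need no bordered Floer homology, slice disks, or light bulb theorem, nor the Akbulut--Ruberman construction used in \cite{HKM}.

\begin{remark}
\textbf{(a)} Several ideas are borrowed. Distinguishing spheres by their blow-downs or surgeries comes from \cite{AKMR,HKM}, and reducing internal to external stabilization comes from \cite{HKM}; Lemma~\ref{torus} is a variant of their lemma on logarithmic transforms. The obstruction modulo $\im(1+\iota)$ in Lemma~\ref{stab} is Kang's, as is the idea of permuting identical summands \cite{Kang}. Our knot is the mirror of one that Kang credits to Zemke. Lemma~\ref{dissolve} is in the spirit of Mandelbaum and Moishezon's decompositions after one sum with $\CP^2$ \cite{MM}.
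\textbf{(b)} We do not reprove Kang's theorem, since our blow-downs are not contractible. In other directions, Auckly \cite{Auc} has surfaces that survive many internal stabilizations. Galvin and Kasprowski \cite{GaK} have surfaces that survive any number of stabilizations of both kinds, with topological equivalence in place of topological isotopy.
\end{remark}

\section{Some topological constructions}\label{top}

Manifolds are compact, oriented, and smooth. Connected sums of 4-manifolds are taken in the interior.

\subsection{A cobordism between surgeries}
Let $K\subset S^3$ be a knot. Write $X_j$ for its $j$-framed trace and $Y_j=\partial X_j$. Attaching a $(-1)$-framed 2-handle along a meridian of $K$ gives a cobordism $C_j$ from $Y_j$ to $Y_{j+1}$. Set
\[
C=C_1\cup\dots\cup C_{n-1}\colon\ Y_1\longrightarrow Y_n, \qquad A=-X_1 .
\]

\begin{lemma}\label{dissolve}
The cobordism $C$ is simply connected and spin. For arbitrarily large odd $n$, there is a simply connected $B$ with $\partial B=Y_n$ such that
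\[
C\cs\CP^2\ \cong\ A\cs B\cs\CP^2\cs\CPbar .
\]
\end{lemma}

\begin{proof}
In $C_1\cs\CP^2$, slide the $(-1)$-framed meridian over the $(+1)$-framed unknot. It becomes a $0$-framed meridian $m$ of $K$, and the unknot becomes a $(+1)$-framed meridian of $m$. The handle along $m$ is a punctured copy of $A$, running from $Y_1$ to $S^3$. In this $S^3$ the other handle is attached along $K$ with framing $2$, as one sees by sliding it over $K$. Thus $C_1\cs\CP^2\cong A\cs X_2$. Blowing down the remaining meridians gives
\begin{equation}\label{split}
C\cs\CP^2\ \cong\ A\cs X_n\cs(n-2)\CPbar .
\end{equation}
In particular $C$ is simply connected. The generator of $H_2(X_1)$ is characteristic in $X_1\cup C$ and orthogonal to $H_2(C)$, so $C$ is even, hence spin.

Choose an immersed disk in $B^4$ bounded by $K$. By adding kinks, arrange that it has $p$ double points of each sign, with $p\geq1$ as large as we like. Put $n=4p+1$, and cap off the disk to an immersed sphere in $X_n$ whose class has square $n$. Blowing up removes a double point; it lowers the square by $4$ if the point is positive and by $0$ if it is negative. So $X_n\cs 2p\,\CPbar$ contains an embedded sphere of square $+1$, and therefore has a $\CP^2$ summand. This leaves $2p-1\geq1$ copies of $\CPbar$ unused in \eqref{split}.
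\end{proof}

\subsection{The spheres}\label{spheres}
Fix such an $n$, and let
\[
W=C\cs C,\qquad X=W\cs\CP^2,\qquad S=\CP^1\subset X .
\]
The $i$th copy of $C$ has boundary components $\Sigma_i\cong-Y_1$ and $\Gamma_i\cong Y_n$.

\begin{lemma}\label{swap}
There is an orientation-preserving diffeomorphism $f$ of $X$ that exchanges $\Sigma_1$ and $\Sigma_2$, fixes $\Gamma_1$ and $\Gamma_2$, and acts trivially on $H_2(X)$.
\end{lemma}

\begin{proof}
Lemma~\ref{dissolve} gives back the copy of $\CP^2$ that it uses, so we can apply it twice. Since $\CP^2\cs2\CPbar\cong\CPbar\cs(\sxs)$, we get
\[
X\ \cong\ N\cs(\sxs),\qquad N=A\cs A\cs B\cs B\cs\CPbar .
\]
Exchanging the two copies of $A$ permutes the boundary components as required. On homology it exchanges the generators $a_1,a_2$ of these copies, so it is the reflection in the class $v=a_1-a_2$ of square $-2$. It remains to realize this reflection by a diffeomorphism fixing $\partial X$.

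Let $x,y$ be the standard basis of $H_2(\sxs)$. Wall \cite[Theorem~1]{Wall} shows that, for $N$ simply connected and $\omega\in H_2(N)$ of even square, the map
\[
x\mapsto x+\omega-\tfrac12(\omega\cdot\omega)y,\qquad y\mapsto y,\qquad \xi\mapsto\xi-(\xi\cdot\omega)y\quad(\xi\in H_2(N))
\]
is induced by a diffeomorphism of $N\cs(\sxs)$ supported in the interior. Let $e$ be this map for $\omega=v$. Let $e'$ be this map for $\omega=-v$, with the roles of $x$ and $y$ reversed. Both fix the classes orthogonal to $x,y,v$, and
\[
e\colon (x,y,v)\mapsto(x+v+y,\ y,\ v+2y),\qquad e'\colon(x,y,v)\mapsto(x,\ y-v+x,\ v-2x).
\]
Hence $ee'e$ sends $(x,y,v)$ to $(y,x,-v)$. Following it by the exchange of the factors of $\sxs$ gives the reflection.
\end{proof}

Set $S'=f(S)$, and let $W'$ be the result of blowing down $S'$, so that $X=W'\cs\CP^2$ and $\partial W'=\partial W$. The map $f$ induces a diffeomorphism $W\to W'$ exchanging $\Sigma_1$ and $\Sigma_2$. In particular:
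\begin{equation}\label{neck}
\text{$W'$ contains a 3-sphere separating $\Sigma_1\cup\Gamma_2$ from $\Sigma_2\cup\Gamma_1$.}
\end{equation}
The spheres $S$ and $S'$ are homologous. They are characteristic and have simply connected complements, because $W$ and $W'$ are spin and simply connected.

\begin{lemma}\label{topiso}
The spheres $S$ and $S'$ are topologically isotopic, and remain so after either kind of stabilization.
\end{lemma}

\begin{proof}
Drill out three arcs, disjoint from $S\cup S'$, to make $\partial X$ a connected rational homology sphere. This changes neither $\pi_1$ nor $H_2$, and it suffices to find an isotopy rel boundary in the smaller manifold.

For smooth simply connected 4-manifolds with the same rational homology sphere boundary, an isometry of intersection forms compatible with the identity of the boundary is induced by a homeomorphism rel boundary \cite[Theorem~0.7 and Proposition~0.8]{Boy}. Apply this to the identification $H_2(W)=[S]^\perp=[S']^\perp=H_2(W')$ coming from $X$. By the topological disk theorem \cite{FQ}, we may assume that the homeomorphism $W\to W'$ matches the two blown-down balls as $f$ does. It then gives a homeomorphism $h$ of $X$ that agrees with $f$ near $S$ and is the identity on $\partial X$ and on $H_2(X)$. For a simply connected 4-manifold bounded by a rational homology sphere, any homeomorphism with the last two properties is isotopic to the identity rel boundary \cite[Corollary~C]{OP}.

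Being smooth near $S$, the map $h$ also carries $S\cs T^2$ to $S'\cs T^2$. The same proof applies in $X\cs(\sxs)$.
\end{proof}

\subsection{The exterior of a stabilized line}
The next lemma will let us treat both stabilizations at once.

\begin{lemma}\label{torus}
The exterior of $\CP^1\cs T^2$ in $\CP^2$ embeds in $\sxs$.
\end{lemma}

\begin{proof}
Write $S^4=\partial(B^3\times D^2)$ and $T^2=O\times\partial D^2$, where $O$ is a round circle inside $B^3$. Delete from $B^3$ a small ball centered on $O$. This changes $S^4$ by surgery on a circle in $T^2$, and the result is $\partial(S^2\times I\times D^2)=\sxs$. What remains of $O$ is a boundary-parallel arc $a$, so what remains of $T^2$ is capped off to the unknotted sphere $\partial(a\times D^2)$.

Now sum with $(\CP^2,\CP^1)$ away from the circle. We see that a surgery inside a tubular neighborhood of the torus turns $(\CP^2,\CP^1\cs T^2)$ into $(\CP^2\cs(\sxs),\CP^1)$. So the exterior of the torus embeds in the complement of this $\CP^1$, which is a punctured $\sxs$.
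\end{proof}

\section{Proof of the main theorem}

Let $\F=\mathbb Z/2$. For a finite-dimensional $\F$-vector space $H$ with an involution $\iota$, we have $(1+\iota)^2=0$. Its Tate cohomology is
\[
\T(H)=\ker(1+\iota)/\im(1+\iota).
\]
As with the homology of any differential, $\dim\T(H)\equiv\dim H \pmod 2$, and short exact sequences give exact triangles. Also $\T(H\otimes H')=\T(H)\otimes\T(H')$, since $H$ and $H'$ are sums of trivial and free modules.

We apply this to $\HF(Y)$, for a rational homology sphere $Y$, with its conjugation involution $\iota$ \cite{HM}. The result $\T(Y)$ is the sum of the groups $\T(Y,\s)$ over the self-conjugate spin$^c$ structures $\s$. Each of these is nonzero, because $\HF(Y,\s)$ has Euler characteristic one \cite{OSprop}. We use two standard facts.
\begin{enumerate}
\item[(F1)] Cobordism maps satisfy $\iota F_{E,\s}=F_{E,\bar\s}\,\iota$ \cite[Theorem~3.6]{OStri}. A spin cobordism $E$ with $H_1(E;\F)=0$ has exactly one self-conjugate spin$^c$ structure. We write $F_E$ for its map and $\T(E)$ for the induced map on $\T$. These maps respect composition. They depend on a path joining the basepoints, which is unique up to isotopy if $E$ is simply connected.
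\item[(F2)] The K\"unneth isomorphism $\HF(Y\cs Z)\cong\HF(Y)\otimes\HF(Z)$ identifies $\iota$ with $\iota\otimes\iota$ \cite[Theorem~1.1]{HMZ}. It is a graph cobordism map \cite[Proposition~5.2]{HMZ}, so it is natural \cite{Zem}: summing $E$ with $Z\times I$ along the basepoint paths gives the map $F_E\otimes\mathrm{id}$.
\end{enumerate}

\subsection{Three lemmas on Floer homology}
If $W_0$ is simply connected and spin, with connected boundary a rational homology sphere, let $c(W_0)\in\T(\partial W_0)$ be the class of $F_{W_0}(1)$. Here $W_0$ is punctured and viewed as a cobordism from $S^3$.

\begin{lemma}\label{stab}
Let $W_0$ and $W_0'$ be two such manifolds, with the same boundary $Y$ and the same intersection form. If $W_0\cs(\sxs)\cong W_0'\cs M$ rel boundary for some closed $M$, then $c(W_0)=\varepsilon\, c(W_0')$ for some $\varepsilon\in\F$.
\end{lemma}

\begin{proof}
The involutive complex of $Y$ is $\widehat{CF}(Y)[Q]/Q^2$ with differential $\partial+Q(1+\iota)$. By \cite{HHSZ}, spin cobordisms with framed basepoint paths induce functorial $Q$-linear maps on these complexes, well defined up to homotopy, which reduce to the ordinary maps modulo $Q$. Moreover, twice-punctured $\sxs$ induces multiplication by $Q$ on the complex $\F[Q]/Q^2$ of $S^3$, for any framing \cite[\S13]{HHSZ}.

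The manifold $M$ is simply connected and spin, with $b^+=b^-=1$. Its ordinary map on $\HF(S^3)$ has degree $-1$ and so vanishes. Hence its involutive map is $\varepsilon Q$ for some $\varepsilon\in\F$. Evaluating the maps of the two connected sums on $1$ gives $Q\,F_{W_0}(1)=\varepsilon\, Q\,F_{W_0'}(1)$ in $\widehat{HFI}(Y)$. The kernel of $Q\colon\HF(Y)\to\widehat{HFI}(Y)$ is $\im(1+\iota)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{iso}
For any knot $K$ and odd $n$, the map $\T(C)\colon\T(Y_1)\to\T(Y_n)$ is an isomorphism. So is the map $\T(-Y_n)\to\T(-Y_1)$ induced by $C$ turned upside down.
\end{lemma}

\begin{proof}
Let $G\colon\HF(Y_j)\to\HF(Y_{j+1})$ be the sum of the maps of $C_j$ over all spin$^c$ structures. The third term in the surgery exact triangle \cite[\S9]{OSprop} is $\HF(S^3)=\F$, so $\dim\ker G+\dim\coker G=1$. By (F1), $G$ commutes with $\iota$, and a pair of distinct conjugate structures contributes $(1+\iota)F_{C_j,\s}(x)$ to $G(x)$ when $\iota x=x$. So $G$ induces $\T(C_j)$, and the exact triangle for $\T$ gives
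\[
\dim\ker\T(C_j)+\dim\coker\T(C_j)=1 .
\]
Let $\s_j$ be the restriction to $Y_j$ of the self-conjugate structure on $C$. The only possibly nonzero component of $\T(C_j)$ is $\T(Y_j,\s_j)\to\T(Y_{j+1},\s_{j+1})$. One of $j$ and $j+1$ is even, so that end of $C_j$ has a second self-conjugate structure. Its nonzero summand of $\T$ already accounts for the one dimension of kernel or cokernel. The component above is therefore an isomorphism.

Compose these isomorphisms, noting that $Y_1$ and $Y_n$ each have only one self-conjugate structure. Upside down, $C_j$ is the corresponding cobordism from $(-j-1)$-surgery to $(-j)$-surgery on the mirror of $K$, and the same proof applies.
\end{proof}

\begin{lemma}\label{table}
If $K=T_{4,9}\cs-T_{4,5}\cs-T_{4,5}$ and $n$ is large, then $\dim\T(Y_n)\geq3$.
\end{lemma}

\begin{proof}
Let $CFK$ denote the knot Floer complex over $R=\F[U,V]$. By the large surgery formula \cite{OSknot}, $\HF(Y_n,[0])$ is the homology of the Alexander grading zero part of $CFK(K)$, with $UV$ set to zero. The structure $[0]$ is self-conjugate and $\iota$ preserves the Maslov grading. So it suffices to find three gradings in which this homology has odd dimension.

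The complex of a positive torus knot is the staircase determined by its Alexander polynomial \cite{OSlens}. The steps are $1,3,2,2,3,1$ for $T_{4,5}$ and $1,3,1,3,2,2,2,2,3,1,3,1$ for $T_{4,9}$. Thus $CFK(T_{4,9})$ is a free resolution of the ideal
\[
J=(U^{12},\,U^9V,\,U^6V^2,\,U^4V^4,\,U^2V^6,\,UV^9,\,V^{12}).
\]
Likewise, $CFK(T_{4,5})$ is generated by the cells $\sigma$ of a path with four vertices and three edges, labeled in order by the monomials
\[
m_\sigma=\ U^6,\ \ U^6V,\ \ U^3V,\ \ U^3V^3,\ \ UV^3,\ \ UV^6,\ \ V^6 .
\]
The differential is $\partial\sigma=\sum(m_\sigma/m_\tau)\,\tau$, summed over the codimension one faces $\tau$ of $\sigma$. The tensor square $L$ of this complex has the same description in terms of the $49$ cells of the product of two paths, with the labels multiplied.

Connected sum corresponds to tensor product and mirroring to duality \cite{OSknot}, so $CFK(K)$ is quasi-isomorphic to $\Hom_R(L,J)$. In Alexander grading zero, the latter is free over $\F[UV]$ with one generator $\sigma^*$ for each cell. This generator kills the other cells and sends $\sigma$ to $m_\sigma/(UV)^{\ell(\sigma)}$, where
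\[
\ell(\sigma)=\max\{k: m_\sigma\in(UV)^kJ\}.
\]
Its Maslov grading is $2\ell(\sigma)-\dim\sigma$. As both complexes are free over $\F[UV]$, we may set $UV=0$. What remains is the cellular cochain complex, keeping only the incidences between cells with equal values of $\ell$. These values are as follows, with rows and columns in the order of the seven labels above.
\[
\begin{array}{ccccccc}
\mathbf0&\mathbf0&\mathbf0&1&1&2&2\\
\mathbf0&1&\mathbf0&2&1&3&2\\
\mathbf0&\mathbf0&\mathbf0&\mathbf0&\mathbf0&1&1\\
1&2&\mathbf0&\boxed{2}&\mathbf0&2&1\\
1&1&\mathbf0&\mathbf0&\mathbf0&\mathbf0&\mathbf0\\
2&3&1&2&\mathbf0&1&\mathbf0\\
2&2&1&1&\mathbf0&\mathbf0&\mathbf0
\end{array}
\]
Incident cells are horizontal or vertical neighbors in the table. The zeros form a chain of three circles, contributing $\F$ in grading $0$ and $\F^3$ in grading $-1$. The boxed 2-cell is isolated and contributes $\F$ in grading $2$. Everything else comes in isomorphic pairs: the two isolated $1$'s on the diagonal, and the nonzero entries above and below the diagonal. So the dimension is odd in gradings $-1$, $0$, and $2$.
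\end{proof}

\subsection{Distinguishing the spheres}
From now on $K$ is the knot of Lemma~\ref{table}, and $n$ is a large odd integer as in Lemma~\ref{dissolve}.

\begin{proposition}\label{key}
There is no closed 4-manifold $M$ with $W\cs(\sxs)\cong W'\cs M$ rel boundary.
\end{proposition}

\begin{proof}
Sum $C$ with an upside-down copy of $C$ along their basepoint paths. This gives a cobordism $D$ from $Z=Y_1\cs-Y_n$ to $Y_n\cs-Y_1$. By (F2) and Lemmas~\ref{iso} and~\ref{table}, $\T(D)$ is an isomorphism of rank at least $3$. Attaching 3-handles along the connected sum spheres in the two ends of $D$ produces $W$. So $D$ is the exterior in $W$ of two arcs, one from $\Sigma_1$ to $\Gamma_2$ and one from $\Sigma_2$ to $\Gamma_1$.

In $W'$, choose arcs with the same endpoints that miss the 3-sphere of \eqref{neck}. Their exterior $D'$ is a cobordism that factors through $S^3$, so $\T(D')$ has rank at most $1$. Finally, drill a third arc, from $\Sigma_1$ to $\Gamma_1$, out of both $D$ and $D'$, again with the same endpoints. This leaves manifolds $W_0$ and $W_0'$ with connected boundary.

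Suppose the diffeomorphism exists. Arcs with the same endpoints in a simply connected 4-manifold are isotopic, so we may assume that it matches the two triples of arcs and their tubular neighborhoods. It then identifies $\partial W_0$ with $\partial W_0'$, and Lemma~\ref{stab} gives $c(W_0)=\varepsilon\,c(W_0')$.

Push $W_0$ into the interior of $D$ and join it by a 1-handle to a collar of $Z$. Do the same with $W_0'$ in $D'$. This gives decompositions
\[
D=\big((Z\times I)\,\natural\, W_0\big)\cup E,\qquad D'=\big((Z\times I)\,\natural\, W_0'\big)\cup E
\]
with the same cobordism $E$. Indeed, $E$ is built from a collar of $\partial D$ and a neighborhood of the third arc; in particular $H_1(E;\F)=0$. By (F2), for every $x\in\T(Z)$,
\[
\T(D)(x)=\T(E)\big(x\otimes c(W_0)\big)=\varepsilon\,\T(E)\big(x\otimes c(W_0')\big)=\varepsilon\,\T(D')(x).
\]
This contradicts the two rank bounds.
\end{proof}

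\begin{proof}[Proof of Theorem~\ref{main}]
Take $S,S'\subset X$ as in \S\ref{spheres}. By Lemma~\ref{topiso}, they are topologically isotopic before and after stabilization. Suppose they become smoothly isotopic after one stabilization. The isotopy takes place in the interior, so it extends to an ambient isotopy fixing $\partial X$. Passing to exteriors gives a diffeomorphism
\[
W\cs P\ \cong\ W'\cs P
\]
that is the identity on $\partial X$ and preserves $\partial P$. In the external case $P$ is a punctured $\sxs$. In the internal case $P$ is the exterior of $\CP^1\cs T^2$ in $\CP^2$. Either way $P$ embeds in $\sxs$, by Lemma~\ref{torus}.

Glue the closure of $(\sxs)\setminus P$ to both sides, using the diffeomorphism to attach it on the right. We obtain $W\cs(\sxs)\cong W'\cs M$ rel boundary for some closed $M$, contradicting Proposition~\ref{key}. Finally, $S$ and $S'$ are not themselves smoothly isotopic, since otherwise $S\cs T^2$ and $S'\cs T^2$ would be.
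\end{proof}

\end{document}
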